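\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{An explicit warped product cylinder fails the strong ratio limit property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Bo Li's theorem that the strong ratio limit property can fail on a complete warped product cylinder of bounded curvature. Outside a compact interval, our warping function is given by the formula \(|r|^{8+4\sgn(r)\sin\log\log|r|}\), so there is no inductive construction. If one of two diagonal heat kernel values were eventually at most twice the other, the growth of one end alone would force a rate of decay that the other end does not allow. The tools are the weak maximum principle and one Dirichlet eigenfunction.

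\section{Introduction and main result}

A complete connected Riemannian manifold with minimal heat kernel \(p_t\) has the \emph{strong ratio limit property} if
\[
 \lim_{t\to\infty}\frac{p_t(P,Q)}{p_t(O,O)}
\]
exists in \((0,\infty)\) for every choice of points \(P,Q,O\). Davies \cite[Section~5]{Davies} conjectured that this is always the case.

The property holds under nonnegative Ricci curvature, as a consequence of the Li--Yau inequality \cite{LiYau}. It also holds for critical self-adjoint operators \cite{Pinchover} and on universal covers of closed negatively curved manifolds \cite{LedrappierLim}. For connected sums of nonparabolic manifolds satisfying the parabolic Harnack inequality, Grigor'yan and Saloff-Coste \cite{GSC} showed that the end of smallest volume at scale \(\sqrt t\) determines \(p_t(O,O)\) up to a bounded factor. Ends with oscillating volume growth were considered, for another purpose, in \cite[Section~3]{GIS}.

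Kozma \cite{Kozma} found a counterexample among graphs, in which two halves take turns in having the smaller dimension, and he sketched a version for manifolds. Bo Li \cite[Theorem~1]{Li} recently gave a counterexample among warped product surfaces. We reprove his theorem in the following explicit form.

\begin{theorem}\label{thm:main}
Put \(L=3\), \(x=-5\) and \(y=5\). Let \(w:\R\to[1,\infty)\) be any smooth function that equals \(1\) on \([-2L,2L]\) and satisfies
\begin{equation}\label{eq:weight}
 w(r)=|r|^{\,8+4\sgn(r)\sin\log\log|r|},\qquad |r|\ge7.
\end{equation}
Then \(g=\dd r^2+w(r)^2\,\dd\theta^2\) is a complete metric on \(\R\times\Sphere^1\). Its Gaussian curvature is bounded, and is \(O(r^{-2})\) at infinity. At the points \(X=(x,0)\) and \(Y=(y,0)\),
\begin{equation}\label{eq:target}
 \liminf_{t\to\infty}\frac{p_t(X,X)}{p_t(Y,Y)}
 \le\frac12<2\le
 \limsup_{t\to\infty}\frac{p_t(X,X)}{p_t(Y,Y)}.
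\end{equation}
Thus this surface does not have the strong ratio limit property.
\end{theorem}

We argue by contradiction. If \(p_t(X,X)\le2p_t(Y,Y)\) for large \(t\), then \(p_t(Y,\cdot)\) is at most \(\sqrt2\,p_t(Y,Y)\) on the circle \(r=x\). The main observation is that this inequality can serve as a boundary condition on that circle. The maximum principle then bounds \(p_t(Y,Y)\) from above in terms of the right end alone. A Dirichlet eigenfunction bounds it from below in terms of the left end. The two bounds conflict at scales where the right end is wide and the left end is narrow.

The proof in \cite{Li} treats the radial kernels of a sequence of model metrics, using a reflection formula, the Nash inequality and log-convexity in time. It passes to a limiting metric by a Duhamel stability estimate, and returns to the surface by the Harnack inequality. None of these steps is needed here, since we work with one metric and with the surface kernel throughout.

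The alternation between the ends is Kozma's idea. The cylinder with a flat middle segment, and the use of the harmonic function \(h\) below in a maximum principle, come from \cite{Li}. Passing from \(h\) to \(\sqrt h\) is the usual supersolution construction for Hardy inequalities; see \cite[Lemma~5.1]{DFP}. Lower bounds in terms of the first eigenvalue and the volume of a domain appear in \cite{CG}, and exponents involving \(\sin\log\log\) are a familiar source of doubling functions with oscillating order. The only results we use without proof are the textbook facts in Section~\ref{sec:facts} and the Rayleigh principle on an interval.

Section~\ref{sec:cylinder} records what we need about the weight and the heat kernel. Section~\ref{sec:bounds} proves the two bounds, and Section~\ref{sec:proof} compares them.

\section{The cylinder and its heat kernel}\label{sec:cylinder}

\subsection{The weight and the curvature}

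A weight as in Theorem~\ref{thm:main} is obtained by multiplying the exponent in \eqref{eq:weight} by a smooth cutoff with values in \([0,1]\), equal to \(0\) for \(|r|\le6\) and to \(1\) for \(|r|\ge7\). For \(|r|\ge7\), write \(\ell=\log\log|r|\). Then
\[
 \beta(r):=\frac{rw'(r)}{w(r)}=8+4\sgn(r)(\sin\ell+\cos\ell)\in[2,14],
\]
and \(r\beta'\) is bounded. Hence the curvature \(-w''/w=-(\beta^2-\beta+r\beta')/r^2\) is \(O(r^{-2})\), and by continuity it is bounded on the whole surface. The function \(r\) is \(1\)-Lipschitz and proper, so the metric is complete.

The formula \eqref{eq:weight} and the bounds on \(\beta\) give, on each of the two ends,
\begin{equation}\label{eq:growth}
 w(\pm r)\ge r^4,\qquad
 \Big(\frac sr\Big)^{2}\le\frac{w(\pm s)}{w(\pm r)}\le\Big(\frac sr\Big)^{14},
 \qquad 7\le r\le s.
\end{equation}
By solving \(\sin\log\log R=1\), we also find arbitrarily large \(R\) with
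\begin{equation}\label{eq:scales}
 w(R)=R^{12},\qquad w(-R)=R^4.
\end{equation}
From now on we use \eqref{eq:weight} only through \eqref{eq:growth} and \eqref{eq:scales}. The letters \(c,C\) denote positive constants that may depend on \(w\).

\subsection{Standard properties of the heat kernel}\label{sec:facts}

We take \(\Sphere^1=\R/2\pi\mathbb Z\). The volume element is \(w\,\dd r\,\dd\theta\), and \(\Delta f=w^{-1}(wf')'\) when \(f\) depends only on \(r\). For the following general facts, see \cite{Chavel,Grigoryan}.
\begin{enumerate}
\item[(H1)] The kernel \(p_t(P,Q)\) is smooth and positive for \(t>0\), and solves the heat equation in \((t,Q)\). As \(t\downarrow0\), it tends to zero uniformly for \(Q\) in any compact set not containing \(P\). It is invariant under isometries, in particular under rotations.

\item[(H2)] We have \(p_t(P,Q)^2\le p_t(P,P)\,p_t(Q,Q)\), and \(p_t(P,P)\) is nonincreasing in \(t\).

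\item[(H3)] The Dirichlet heat kernel of a finite cylinder \(\Omega=(a,b)\times\Sphere^1\) vanishes continuously on \(\partial\Omega\), satisfies \(0\le p_t^\Omega\le p_t\), and converges to \(p_t\) as \(a\to-\infty\) and \(b\to\infty\). It has the expansion \(p_t^\Omega(P,P)=\sum_je^{-\mu_jt}\psi_j(P)^2\) in orthonormal Dirichlet eigenfunctions of \(-\Delta\).

\item[(H4)] (Weak maximum principle.) Let \(v\) be continuous on \([t_0,T]\times[a,b]\times\Sphere^1\), and smooth with \(\partial_tv\le\Delta v\) in the interior. If \(v\le0\) on the three faces \(t=t_0\), \(r=a\) and \(r=b\), then \(v\le0\) throughout.
\end{enumerate}

\section{Heat kernel bounds from the two ends}\label{sec:bounds}

\subsection{A harmonic function and its square root}

Define
\[
 h(r)=\int_r^\infty\frac{\dd s}{w(s)},\qquad r\in\R.
\]
Since \(wh'=-1\), we have
\begin{equation}\label{eq:harmonic}
 \Delta h=0,\qquad \Delta\sqrt h=-\frac{\sqrt h}{4(wh)^2}.
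\end{equation}
Recall that \(w\ge1\) everywhere and \(w\ge r^4\) for \(|r|\ge7\). It follows that \(h(y)<3\), and that
\begin{equation}\label{eq:drop}
 0<h<15,\qquad h(x)=h(y)+10>2h(y).
\end{equation}
For \(r\ge7\), \eqref{eq:growth} gives \(w(r)h(r)\le\int_r^\infty(r/s)^2\,\dd s=r\). As \(wh\) is bounded on \([x,7]\), there is \(R_0\ge7\) such that
\begin{equation}\label{eq:wh}
 wh\le R\quad\text{on }[x,R],\qquad R\ge R_0.
\end{equation}

\begin{lemma}\label{lem:harmonic}
We have \(p_t(Y,(r,\theta))\le Ch(r)\) for all \(t\ge1\), \(r\ge x\) and \(\theta\in\Sphere^1\).
\end{lemma}

\begin{proof}
By (H2), \(p_t(Y,Q)^2\le p_s(Y,Y)p_s(Q,Q)\) whenever \(t\ge s>0\). With \(s=1\), this settles the compact range \(x\le r\le6\). Together with (H1), it also shows that \(p_t(Y,\cdot)\) has an upper bound \(B\) on the circle \(r=6\) that is valid for all \(t>0\).

Let \(\Omega=(-n,n)\times\Sphere^1\) with \(n>6\). On \([6,n]\times\Sphere^1\), the solution \(p_t^\Omega(Y,\cdot)\) vanishes at \(t=0\) and at \(r=n\), and is at most \(B\) at \(r=6\). By (H4) it is at most \(Bh/h(6)\). Now let \(n\to\infty\).
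\end{proof}

\subsection{The left-end lower bound}

\begin{lemma}\label{lem:lower}
For all \(\rho\ge14\),
\[
 p_{\rho^2}(Y,Y)\ge\frac{c}{\rho\,w(-\rho)}.
\]
\end{lemma}

\begin{proof}
Let \(\mu>0\) and \(\psi\ge0\) be the first eigenvalue and eigenfunction of
\[
 -(w\psi')'=\mu w\psi,\qquad \psi(-\rho)=\psi(6)=0,\qquad
 2\pi\int_{-\rho}^6\psi^2w\,\dd r=1.
\]
Then \(\psi(r)\) is a normalized Dirichlet eigenfunction of \((-\rho,6)\times\Sphere^1\), so (H3) gives
\begin{equation}\label{eq:one-term}
 p_{\rho^2}(Y,Y)\ge e^{-\mu\rho^2}\psi(y)^2.
\end{equation}
On \([-\rho,-\rho/2]\) the weight varies by a factor of at most \(2^{14}\), by \eqref{eq:growth}. Testing the Rayleigh quotient \(\int f'^2w\big/\int f^2w\) with \(f=\sin(2\pi r/\rho)\) on this interval, extended by zero, gives \(\mu\rho^2\le2^{14}(2\pi)^2\).

It remains to bound \(\psi(y)\). By \eqref{eq:growth}, \(w\le Cw(-\rho)\) on \([-\rho,6]\), so the normalization forces
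\[
 \max\psi^2\ge\frac{c}{\rho\,w(-\rho)}.
\]
Write \(\psi=F\circ h\). Then \(F''\circ h=w(w\psi')'\le0\), so \(F\) is concave and nonnegative on \([h(6),h(-\rho)]\). This interval has length less than \(15\), and \(h(y)\) lies at distance at least \(1\) from both of its endpoints. Hence \(\psi(y)\ge\frac1{15}\max\psi\), and the lemma follows from \eqref{eq:one-term}.
\end{proof}

\subsection{The conditional right-end upper bound}

\begin{proposition}\label{prop:upper}
Suppose that, for some \(t_0\ge1\),
\begin{equation}\label{eq:hypothesis}
 p_t(X,X)\le2p_t(Y,Y),\qquad t\ge t_0.
\end{equation}
Then there is a constant \(C\), depending only on \(w\) and \(t_0\), such that
\[
 p_T(Y,Y)\le C\Big(e^{-T/(4R^2)}+\sqrt{R/w(R)}\Big),
 \qquad T>t_0,\quad R\ge R_0.
\]
\end{proposition}

\begin{proof}
On the compact set \([t_0,T]\times[x,R]\times\Sphere^1\), consider
\[
 u(t,Q)=p_t(Y,Q),\qquad
 U(t,r)=\Big(e^{-(t-t_0)/(4R^2)}+\sqrt{h(R)}\Big)\sqrt{h(r)}.
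\]
By \eqref{eq:harmonic} and \eqref{eq:wh},
\[
 \Delta U\le-\frac{U}{4R^2}\le\partial_tU.
\]
Let \(m>0\) be the maximum of \(u/U\) over the three faces \(t=t_0\), \(r=x\) and \(r=R\). Applying (H4) to \(u-mU\) gives \(u\le mU\) on the whole set, and in particular at \(Y\).

The maximum \(m\) is not attained on the face \(r=x\). Indeed, (H2), rotation invariance, \eqref{eq:hypothesis} and \eqref{eq:drop} give
\[
 u(t,(x,\theta))\le\sqrt{p_t(X,X)\,p_t(Y,Y)}
 \le\sqrt2\,u(t,Y)\le\sqrt2\,m\,U(t,y)<m\,U(t,x).
\]
On the face \(t=t_0\) we have \(U\ge\sqrt h\ge h/4\), and on the face \(r=R\) we have \(U\ge h\). Lemma~\ref{lem:harmonic} therefore bounds \(m\) by a constant independent of \(T\) and \(R\). Thus \(p_T(Y,Y)\le CU(T,y)\). This is the claim, because \(h(R)\le R/w(R)\) by \eqref{eq:wh}.
\end{proof}

\section{Failure of the ratio limit}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
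The geometric assertions were checked in Section~\ref{sec:cylinder}. Suppose that the upper limit in \eqref{eq:target} is less than \(2\), so that \eqref{eq:hypothesis} holds for some \(t_0\ge1\). Take a large \(R\) satisfying \eqref{eq:scales}, and set \(\rho=R\log R\). By \eqref{eq:growth}, \(w(-\rho)\le R^4(\log R)^{14}\). At time \(\rho^2\), Lemma~\ref{lem:lower} and Proposition~\ref{prop:upper} give
\[
 \frac{c}{R^5(\log R)^{15}}\le p_{\rho^2}(Y,Y)
 \le C\Big(e^{-(\log R)^2/4}+R^{-11/2}\Big).
\]
The right side is \(O(R^{-11/2})\), so this is impossible for large \(R\). Hence the upper limit is at least \(2\).

The reflected weight \(r\mapsto w(-r)\) is also smooth, at least \(1\), and equal to \(1\) on \([-6,6]\). It satisfies \eqref{eq:growth}, and it satisfies \eqref{eq:scales} for all large \(R\) with \(\sin\log\log R=-1\). The conclusion just proved therefore holds for it as well. The map \((r,\theta)\mapsto(-r,\theta)\) is an isometry between the two cylinders and exchanges \(X\) and \(Y\). So, for the original weight,
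\[
 \limsup_{t\to\infty}\frac{p_t(Y,Y)}{p_t(X,X)}\ge2,
\]
which is the remaining inequality in \eqref{eq:target}.
\end{proof}

\end{document}
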